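\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zset}{{\mathbb Z}}
\newcommand{\Cset}{{\mathbb C}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\B}{{\mathcal B}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\go}{{G^{\circ}}}
\newcommand{\res}[1]{{\upharpoonright_{#1}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dih}{D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost connected compact quantum groups]
{Almost connected compact quantum groups\\ and lifting of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
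The main theorem of Cirio, D'Andrea, Pinzari and Rossi on connected components
states that a compact quantum group has a normal identity component of finite
index if and only if its torsion subcategory is tensorial, finite and normal.
We show that the ``if'' part is false, and so is its consequence for quantum
groups of Lie type. The quantum group $O_{-1}(2)$ satisfies all the hypotheses,
but is infinite and totally disconnected. In a second example the identity
component is not normal.

We prove a corrected theorem, with the original conclusions and one additional
condition, which is also necessary. The proof is short and takes place in the
representation ring. It needs neither Hilbert bimodules nor the theory of
induction for tensor $C^*$-categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The component group of a compact Lie group can be read off from its
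representations: those which factor through it are the ones generating a finite
tensor category. In the setting of Woronowicz's compact quantum groups
\cite{Wcmp, Wcqg}, S.~Wang introduced a notion of connectedness which amounts
to the absence of non-trivial representations of this kind \cite{Wang}.
L.~S.~Cirio, A.~D'Andrea, C.~Pinzari and S.~Rossi \cite{CDPR} called them
\emph{torsion} representations. They defined the identity component $\go$ of a
compact quantum group $G$ as its largest connected quantum subgroup, and asked
when $\go$ is normal and $\go\backslash G$ is finite.

Their answer involves the following condition on the category $\Rep(G)^t$ of
torsion representations:
\begin{equation}\tag{T}\label{T}
\Rep(G)^t\ \text{is tensorial, finite and normal.}
\end{equation}
Theorem 5.25 of \cite{CDPR} states that \eqref{T} holds if and only if $\go$ is
normal and $\go\backslash G$ is finite. It adds that $G$ then has torsion degree
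$\leq1$, that $\Rep(\go\backslash G)=\Rep(G)^t$, and a formula for the arrows of
$\Rep(\go)$. Theorem 6.17 of \cite{CDPR} deduces almost connectedness, with
normal $\go$, for quantum groups of Lie type whose torsion subcategory is
commutative and normal. (All references are to the arXiv version; these theorems
are in its Subsections 5.5 and 6.1.) The proof rests on the bimodule induction
of \cite{PR}, and the authors raise the question of a more direct argument.

No proof of these theorems at their stated strength is possible, because
\emph{both are false}. In Section \ref{examples} we exhibit two compact quantum
groups of Lie type, with commutative torsion subcategory and satisfying
\eqref{T}. The first is infinite and has trivial identity component. The second
has a non-normal circle as identity component. The first example is the quantum
group $O_{-1}(2)$, whose quantum subgroups were classified by T.~Banica and
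J.~Bichon \cite{BB}. We do not know of an earlier remark that it contradicts
\cite{CDPR}. It has the fusion rules of $O(2)$, so no further hypothesis on the
fusion rules of $G$ can repair the statement without excluding a compact Lie
group.

We next describe what is true. Condition \eqref{T} provides a normal subgroup
$G_1$ of finite index with $\Rep(G_1\backslash G)=\Rep(G)^t$, and everything
depends on whether $G_1$ is connected. Under \eqref{T} alone, we prove that $G_1$
has no proper normal subgroup of finite index (Theorem \ref{unconditional}). For
a compact group this is connectedness, but for a quantum group it is weaker. We
then prove (Theorem \ref{main}) that the following are equivalent:
\begin{itemize}
\item[a)] $\go$ is normal and $\go\backslash G$ is finite,
\item[b)] $G$ satisfies \eqref{T}, and the torsion representations of $G_1$
commute, up to equivalence, with the restrictions of the representations of $G$,
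\item[c)] both $G$ and $G_1$ satisfy \eqref{T}.
\end{itemize}
All the remaining conclusions of \cite[Theorem 5.25]{CDPR} then hold. In
particular, both theorems of \cite{CDPR} are valid whenever the representation
ring of $G_1$ is commutative.

The main step is Theorem \ref{lifting}, which lifts torsion from a normal
subgroup of finite index. Its model is Dietzmann's lemma, by which a finite,
conjugation invariant set of elements of finite order generates a finite
subgroup \cite[14.5.7]{Robinson}. The proof is different: it is a
Perron--Frobenius argument in the regular representation of the fusion ring, a
standard tool in the study of amenability \cite{HI}. The inequality $x\geq p/n$
used there is an analogue of that of Pimsner and Popa \cite{PP}. A general
Clifford theory for quantum groups has been developed by K.~De~Commer,
P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan \cite{DKSS}, but we only need
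Frobenius reciprocity. We take definitions from \cite{CDPR}, including that of
$\go$, and use none of its other results.

The paper is organized as follows. Section 2 contains the definitions and the
correspondence between finite normal subcategories and normal subgroups of finite
index. Section 3 proves the lifting theorem, and Section 4 derives the corrected
statements. Section 5, which does not depend on the lifting theorem, presents the
counterexamples and locates the error in the original argument.

\section{Preliminaries}

\subsection{Compact quantum groups and their subgroups}\
\medskip

\noindent We use Peter--Weyl theory for compact quantum groups
\cite{Wcmp, Wcqg}. The dense Hopf $^*$-algebra of $G$ is denoted by $\Q_G$, its
counit by $\varepsilon$, and the Haar state, which is faithful on $\Q_G$, by
$h_G$. Representations are unitary and finite-dimensional. We write $uv$,
$\overline u$ and $\iota$ for the tensor product, the conjugate and the trivial
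representation, $(u,v)$ for the space of intertwiners, and
$\langle u,v\rangle=\dim(u,v)$. Frobenius reciprocity reads
$$\langle uv,w\rangle=\langle v,\overline uw\rangle=\langle u,w\overline v\rangle.$$
The representation ring $R(G)$ has the set $\Irr(G)$ of irreducible classes as a
basis. Multiples of $\iota$ will also be called trivial.

A quantum subgroup $K$ is given by a surjective morphism of Hopf $^*$-algebras
$\pi_K:\Q_G\to\Q_K$, and $K\subset K'$ means that $\pi_K$ factors through
$\pi_{K'}$. Every irreducible of $K$ occurs in some restriction $u\res K$. The
operator $(1\otimes h_K\pi_K)(u)$ is the orthogonal projection onto the
$K$-invariant vectors of $u$, and $\ker\pi_K=\{a: h_K\pi_K(a^*a)=0\}$. Hence $K$
is determined by its invariant vectors.

A subgroup $N$ is \emph{normal} if every irreducible of $G$ with a non-zero
$N$-invariant vector is trivial on $N$ \cite{Wang}. The representations trivial
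on $N$ then form $\Rep(N\backslash G)$, and their coefficients span
$$\Q_{N\backslash G}=\{a\in\Q_G:(\pi_N\otimes1)\Delta(a)=1\otimes a\}.$$
We say that $N$ has \emph{finite index} if $N\backslash G$ is finite.

\subsection{Torsion and normal subcategories}\
\medskip

\noindent Tensor subcategories of $\Rep(G)$ will be full and closed under
conjugates, subobjects and direct sums. Such a subcategory $\S$ is \emph{finite}
if it has finitely many irreducible classes. Let $\Q_\S$ be the span of its
coefficients. Then $\S$ is \emph{normal} if
$$\sum_i u_{ij}^*\,a\,u_{is}\in\Q_\S\qquad
\text{for all } a\in\Q_\S,\ u\in\Irr(G)\text{ and all } j,s.$$
The quantum group $G$ is \emph{of Lie type} if every increasing sequence of
tensor subcategories stabilizes.

A representation is \emph{torsion} if it generates a finite tensor subcategory,
and $G$ is \emph{connected} if all its torsion representations are trivial.
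Restrictions of torsion representations are clearly torsion, so
\begin{equation}\label{kill}
\text{a torsion representation is trivial on every connected subgroup.}
\end{equation}
Condition \eqref{T} says that $\Rep(G)^t$ is a finite normal tensor subcategory.

The next lemma is known in greater generality \cite{CDPR, Wang2}. In the finite
case it has a direct proof, using a central projection as in the theory of open
quantum subgroups \cite{KKS}.

\begin{lemma}\label{normal}
The map $N\mapsto\Rep(N\backslash G)$ is a bijection from the normal subgroups of
finite index onto the finite normal tensor subcategories. A subgroup $K$ is
contained in $N$ if and only if all objects of $\Rep(N\backslash G)$ are trivial
on $K$.
\end{lemma}

\begin{proof}
Let $N$ be normal, $a\in\Q_{N\backslash G}$ and
$a_{js}=\sum_iu_{ij}^*au_{is}$. By unitarity of $u$,
$$(\pi_N\otimes1)\Delta(a_{js})
=\sum_{i,k,l}\pi_N(u_{ik}^*u_{il})\otimes u_{kj}^*au_{ls}=1\otimes a_{js}.$$
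So $\Rep(N\backslash G)$ is normal. It determines the $N$-invariant vectors, and
hence $N$.

Conversely, let $\S$ be finite and normal. Then $\Q_\S$ is a finite-dimensional
$C^*$-algebra, so it contains a non-zero projection $z$ with
$az=za=\varepsilon(a)z$ for $a\in\Q_\S$. The elements
$z_{js}=\sum_iu_{ij}^*zu_{is}$ lie in $\Q_\S$, and
$\varepsilon(z_{js})=\delta_{js}$. Therefore
$$zu_{ks}z=\sum_ju_{kj}z_{js}z=u_{ks}z .$$
Thus $zaz=az$ for all $a\in\Q_G$, and taking adjoints shows that $z$ is central.
The ideal $(1-z)\Q_G$ is generated by $\Q_\S\cap\ker\varepsilon$, hence is a Hopf
$^*$-ideal. It defines a subgroup $N$, which is the largest subgroup on which all
objects of $\S$ are trivial.

If an irreducible $u\notin\S$ had an $N$-invariant unit vector $\psi$, then
$zu_{\psi,\psi}=z$. This is impossible, since $h_G(zu_{\psi,\psi})=0$ by the
orthogonality relations, while $h_G(z)>0$. Hence $N$ is normal and
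$\Rep(N\backslash G)=\S$.
\end{proof}

If \eqref{T} holds, we denote by $G_1$ the normal subgroup with
$\Rep(G_1\backslash G)=\Rep(G)^t$. In this situation, \emph{torsion degree}
$\leq1$ in the sense of \cite{CDPR} means that every irreducible of $G$ whose
restriction to $G_1$ has a torsion component belongs to $\Rep(G)^t$. This is the
case if and only if $G_1$ is connected.

\section{Normal subgroups of finite index}

Throughout this section $N$ is a normal subgroup of finite index in $G$. We put
$$r=\sum_{t\in\Irr(N\backslash G)}\dim(t)\,t\in R(G),\qquad n=\dim r .$$

\subsection{Restriction and induction}\
\medskip

\noindent The following facts are standard. For b), see also
\cite[Section 2]{FMP}.

\begin{lemma}\label{fibres}
Let $u$ and $w$ be representations of $G$.
\begin{itemize}
\item[{\rm a)}] $\langle u\res N,w\res N\rangle=\langle ur,w\rangle=\langle ru,w\rangle$.
In particular, $r$ is central in $R(G)$.
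\item[{\rm b)}] An irreducible of $N$ occurs in the restrictions of only finitely
many irreducibles of $G$.
\item[{\rm c)}] $u$ is torsion if and only if $u\res N$ is torsion.
\end{itemize}
\end{lemma}

\begin{proof}
By normality, the $N$-invariant vectors of a representation $v$ of $G$ form a
space of dimension $\langle r,v\rangle$. Taking $v=\overline uw$ and
$v=w\overline u$ gives a). By a), an irreducible $w$ whose restriction has a
component in common with $u\res N$ is contained in $ur$, which gives b). If
$u\res N$ is torsion, the restrictions of the irreducibles generated by $u$
involve only finitely many irreducibles of $N$, so $u$ is torsion by b). The
converse is clear.
\end{proof}

For a representation $v$ of $N$, we may thus define a finite-dimensional
representation of $G$ by
$$\Ind v=\sum_{w\in\Irr(G)}\langle v,w\res N\rangle\,w .$$
The map $\Ind$ is additive and commutes with conjugation, and $(\Ind v)\res N$
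contains $v$. Moreover,
\begin{equation}\label{ind}
\langle\Ind v,w\rangle=\langle v,w\res N\rangle,\qquad(\Ind v)\,r=n\Ind v .
\end{equation}
The first formula is the definition. The second holds because
$\langle(\Ind v)r,w\rangle=\langle v,(wr)\res N\rangle$ and $r\res N=n\iota$.

\subsection{Lifting torsion}\
\medskip

\noindent We let $R(N)$, with real coefficients, act on $\ell^2(\Irr N)$ by left
multiplication. A representation $v$ acts as multiplication by its character on
a subspace of $L^2(N)$. It is therefore bounded, and its adjoint is
$\overline v$. Right multiplications are bounded as well, by conjugation. We put
$\tau(a)=\langle a\iota,\iota\rangle$, the coefficient of $\iota$ in $a$.

Inequalities between elements of $R(N)$, or of $\ell^2(\Irr N)$, are meant
\emph{coefficientwise}. An element $a\geq0$ acts by a matrix with non-negative
entries. Hence $0\leq a\leq b$ implies $\|a\|\leq\|b\|$, and if
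$y=\overline y\geq0$ then $\|\lambda+y\|=\lambda+\|y\|$ for every scalar
$\lambda\geq0$.

For a finite tensor subcategory $\B\subset\Rep(N)$, put
$r_\B=\sum_{b\in\Irr\B}\dim(b)\,b$. Frobenius reciprocity gives
$r_\B b=\dim(b)\,r_\B$ for $b\in\B$, so $r_\B/\dim r_\B$ is a self-adjoint
idempotent.

\begin{thm}\label{lifting}
Let $\B$ be a finite tensor subcategory of $\Rep(N)$ and let $A=\Ind r_\B$. If
$r_\B$ commutes with $A\res N$ in $R(N)$, then $A$ is a torsion representation
of $G$.
\end{thm}

\begin{proof}
Put $X=A\res N$, $m=\dim r_\B$, $p=r_\B/m$ and $x=X/(mn)$. Since $X\geq r_\B$, we
have
$$x=\tfrac1n\,p+y,\qquad y=\overline y\geq0,\qquad py=yp .$$
By Lemma \ref{fibres}a and \eqref{ind}, for every $k\geq0$,
$$\tau(X^{k+1})=\langle X,X^k\rangle=\langle Ar,A^k\rangle
=n\langle A,A^k\rangle=n\langle r_\B,X^k\rangle .$$
In other words,
\begin{equation}\label{moments}
\tau(x^{k+1})=\tau(px^k).
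\end{equation}

\emph{The operator $x$ has norm $1$ and a fixed vector.} From $p\geq\iota/m$ we
get
$$(px)^k=p\,(\tfrac1n+y)^k\geq\tfrac1m\,(\tfrac1n+y)^k .$$
Taking norms and $k$-th roots, and letting $k\to\infty$, we find
\begin{equation}\label{gap}
\|x\|\geq\|px\|\geq\tfrac1n+\|y\| .
\end{equation}
Let $\mu$ be the spectral measure of $x$ for the vector $\iota$. Its support is
the whole spectrum of $x$. Indeed, spectral projections of $x$ commute with right
multiplications, so one which annihilates $\iota$ is zero. By \eqref{moments},
$$\int\theta^k(1-\theta)\,d\mu(\theta)=\tau((1-p)x^k)=\tau((1-p)y^k).$$
The right-hand side is the $k$-th moment of the spectral measure of $y$ for the
vector $(1-p)\iota$. Hence $(1-\theta)\,d\mu(\theta)$ is equal to that measure,
and the spectrum of $x$ is contained in $[-\|y\|,\|y\|]\cup\{1\}$. By
\eqref{gap}, the spectrum contains $1$, and $\|y\|<\|x\|=1$. Therefore $x^k$
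converges to the non-zero spectral projection of $x$ at $1$. The vector
$\xi=\lim_kx^k\iota\in\ell^2(\Irr N)$ satisfies
$$x\xi=\xi,\qquad\xi\geq0,\qquad\xi(\overline v)=\xi(v),\qquad
\xi(\iota)=\mu(\{1\})>0 .$$

\emph{The representation $X$ is torsion.} Let $C$ be the set of irreducibles
occurring in the powers of $X$. Since $X=\overline X$, these are the irreducibles
of the tensor subcategory generated by $X$. Note that $\xi$ is supported on $C$.
For $v\in C$ put
$$c_v=\xi(v)/\xi(\iota)=c_{\overline v},\qquad\eta=\xi v-c_v\xi .$$
Then $\eta$ is supported on $C$, $x\eta=\eta$ and $\eta(\iota)=0$. We have
$x|\eta|\geq|\eta|$ and $\|x\|=1$, so $x|\eta|=|\eta|$. Hence
$\langle|\eta|,x^k\iota\rangle=|\eta|(\iota)=0$ for all $k$, which forces
$\eta=0$. Thus $\xi v=c_v\xi$ for all $v\in C$. Since
$v\overline v\geq\iota$,
$$c_v^2\,\xi=\xi v\overline v\geq\xi .$$
So $\xi(v)\geq\xi(\iota)>0$ for all $v\in C$. As $\xi$ is square summable, $C$ is
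finite.

By Lemma \ref{fibres}c, $A$ is torsion.
\end{proof}

\section{Normality of $\go$ and finiteness of $\go\backslash G$}

\subsection{Consequences of condition (T)}\
\medskip

\noindent We first determine what follows from the original hypothesis alone. If
\eqref{T} holds, we write $H_{w_t}$ for the space of the largest torsion
subrepresentation of $w$.

\begin{thm}\label{unconditional}
Let $G$ be a compact quantum group satisfying \eqref{T}.
\begin{itemize}
\item[{\rm a)}] $G_1$ contains every connected quantum subgroup of $G$.
\item[{\rm b)}] For irreducible representations $u$, $v$ of $G$ and
$0\neq\overline R\in(\iota,u\overline u)$,
$$(u\res{G_1},v\res{G_1})=
\{(\overline R^*\otimes1_v)(1_u\otimes\phi):\phi\in H_{(\overline uv)_t}\}.$$
\item[{\rm c)}] If $\B\subset\Rep(G_1)$ is a finite tensor subcategory and $r_\B$
commutes with the restrictions of all representations of $G$, then all objects of
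$\B$ are trivial.
\item[{\rm d)}] $G_1$ has no proper normal subgroup of finite index.
\end{itemize}
\end{thm}

\begin{proof}
a) follows from \eqref{kill} and Lemma \ref{normal}.

b) is Frobenius reciprocity in $\Rep(G_1)$, since $H_{(\overline uv)_t}$ is the
space of $G_1$-invariant vectors of $\overline uv$.

c) By Theorem \ref{lifting}, $\Ind r_\B$ is torsion, hence trivial on $G_1$. Its
restriction to $G_1$ contains $r_\B$.

d) Let $M$ be normal of finite index in $G_1$, and let
$\B=\Rep(M\backslash G_1)$. By Lemma \ref{fibres}a, applied to $M\subset G_1$,
the element $r_\B$ is central in $R(G_1)$. So $\B$ is trivial by c), and $M=G_1$
by Lemma \ref{normal}.
\end{proof}

\subsection{A characterization of almost connectedness}

\begin{thm}\label{main}
For a compact quantum group $G$, the following conditions are equivalent.
\begin{itemize}
\item[{\rm a)}] $\go$ is normal in $G$ and $\go\backslash G$ is finite.
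\item[{\rm b)}] $G$ satisfies \eqref{T}, and $v\,(u\res{G_1})\simeq(u\res{G_1})\,v$
for all $v\in\Rep(G_1)^t$ and $u\in\Rep(G)$.
\item[{\rm c)}] Both $G$ and $G_1$ satisfy \eqref{T}.
\end{itemize}
When they hold, $\go=G_1$, the torsion degree of $G$ is at most $1$,
$\Rep(\go\backslash G)=\Rep(G)^t$, and the arrows of $\Rep(\go)$ are given by
Theorem \ref{unconditional}{\rm b}.
\end{thm}

\begin{proof}
Assume a). The objects of the finite category $\Rep(\go\backslash G)$ are
torsion, and by \eqref{kill} every torsion representation belongs to it. So
$\Rep(G)^t=\Rep(\go\backslash G)$. By Lemma \ref{normal}, \eqref{T} holds and
$G_1=\go$. Since $G_1$ is connected, its torsion representations are trivial.
This gives b), c) and the final assertions.

For the converse implications it suffices, by Theorem \ref{unconditional}a, to
show that $G_1$ is connected. If b) holds, apply Theorem \ref{unconditional}c to
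the subcategory $\B$ generated by any torsion representation of $G_1$; note that
$r_\B$ is torsion. If c) holds, Lemma \ref{normal} gives
$\Rep(G_1)^t=\Rep(M\backslash G_1)$ with $M$ normal of finite index in $G_1$, and
$M=G_1$ by Theorem \ref{unconditional}d.
\end{proof}

\begin{cor}\label{lie}
Let $G$ be of Lie type, with commutative and normal torsion subcategory. Then $G$
satisfies \eqref{T}. The conclusions of Theorem \ref{main} hold if and only if
the torsion representations of $G_1$ commute, up to equivalence, with the
restrictions of the representations of $G$. In particular, they hold if $R(G_1)$
is commutative.
\end{cor}

\begin{proof}
Let $u_1,\dots,u_k$ be torsion, and let $\S_i$ be the finite tensor subcategory
generated by $u_i$. By commutativity, each irreducible generated by
$u_1,\dots,u_k$ is contained in a product $v_1\cdots v_k$ with
$v_i\in\Irr\S_i$. So finitely many torsion representations generate a finite
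tensor subcategory. By the chain condition, one such subcategory is all of
$\Rep(G)^t$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
The additional condition is automatic for compact groups. It also follows from
\eqref{T} when all irreducibles of $G$ remain irreducible on $G_1$, since $G_1$
is then connected by Lemma \ref{fibres}c. This covers duals of discrete groups.
It also covers the dual of $U_q(\mathfrak{su}_{1,1})$, $q<0$, treated in
\cite[Section 7]{CDPR}. There $r=\iota+\iota_{-1}$ and $u\iota_{-1}\not\simeq u$
for every irreducible $u$, so $u\res{G_1}$ is irreducible by Lemma
\ref{fibres}a.
\end{rem}

\section{Two examples: condition (T) is not sufficient}\label{examples}

\subsection{A family of bicrossed products}\
\medskip

\noindent Both examples come from the bicrossed product construction of G.~I.~Kac
\cite{Kac}; see \cite{FMP} for the compact case. We give the formulas that we
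need.

Let $F\subset{\rm GL}_d(\Zset)$ be a finite group, and let $\Gamma$ be a subgroup
of the group $\Zset^d\rtimes F$ of affine maps which acts simply transitively on
$\Zset^d$. For $f\in F$ and $\gamma\in\Gamma$ there is a unique factorization
$$f\gamma=(f\triangleright\gamma)(f\triangleleft\gamma),\qquad
f\triangleright\gamma\in\Gamma,\quad f\triangleleft\gamma\in F .$$
Under the bijection $\gamma\mapsto\gamma(0)$, the action $\triangleright$ becomes
the linear action of $F$ on $\Zset^d$.

Let $\Q_G$ be the algebraic crossed product of $C(F)$ by $\Gamma$. It has basis
$(\delta_f\gamma)$, where $\delta_f$ is the characteristic function of $f\in F$,
the elements $\gamma\in\Gamma$ are unitary, and
$\delta_f\gamma=\gamma\delta_{f\triangleleft\gamma}$. Put
$$\Delta(\delta_f\gamma)=\sum_{gg'=f}\delta_g\,(g'\triangleright\gamma)\otimes
\delta_{g'}\gamma .$$
This map is coassociative because $\triangleright$ is an action. It is a
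$^*$-homomorphism by the identities
$$f\triangleright(\gamma\gamma')=(f\triangleright\gamma)
((f\triangleleft\gamma)\triangleright\gamma'),\qquad
(gg')\triangleleft\gamma=(g\triangleleft(g'\triangleright\gamma))
(g'\triangleleft\gamma).$$
It restricts to the usual comultiplication on $C(F)$. For an $F$-orbit
$O\subset\Gamma$, the matrix
$$u^O_{\gamma',\gamma}=\sum_{f:\,f\triangleright\gamma=\gamma'}\delta_f\gamma,
\qquad\gamma,\gamma'\in O,$$
is the product of the permutation representation of $F$ on $O$ and a diagonal
unitary, and it satisfies
$\Delta(u^O_{\gamma',\gamma})=\sum_{\gamma''}u^O_{\gamma',\gamma''}\otimes
u^O_{\gamma'',\gamma}$. Since
$\delta_f\,u^O_{f\triangleright\gamma,\gamma}=\delta_f\gamma$, the coefficients
of the unitary representations $t\,u^O$, with $t\in\Rep(F)$, span $\Q_G$. We thus
have a compact quantum group $G$, and each of its irreducibles is contained in
some $t\,u^O$.

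The map $\pi:\Q_G\to\Cset\Gamma$ which sends $\delta_e\gamma$ to $\gamma$, and
$\delta_f\gamma$ to $0$ for $f\neq e$, makes the dual $\widehat\Gamma$ a quantum
subgroup of $G$. We have
$$u^O\res{\widehat\Gamma}=\bigoplus_{\gamma\in O}\gamma .$$
A self-intertwiner of $u^O$ is therefore diagonal. It is then scalar, because no
entry of $u^O$ vanishes. So $u^O$ is irreducible.

\begin{prop}\label{family}
Assume that every orbit $O\neq\{e\}$ generates an infinite subgroup of $\Gamma$.
\begin{itemize}
\item[{\rm a)}] $\Rep(G)^t=\Rep(F)$. This category is commutative, condition
\eqref{T} holds, and $G_1=\widehat\Gamma$.
\item[{\rm b)}] $G$ is of Lie type.
\item[{\rm c)}] If $K$ is a connected subgroup of $G$, then $\pi_K$ factors
through $\Cset\Gamma$ and sends each element of $\Gamma$ of finite order to $1$.
\end{itemize}
\end{prop}

\begin{proof}
a) Let $u$ be an irreducible contained in $t\,u^O$. Then $u^O$ is contained in
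$\overline tu$. As $t$ is trivial on $\widehat\Gamma$, the components of
$u\res{\widehat\Gamma}$ are exactly the elements of $O$. If $O=\{e\}$, then
$u\in\Rep(F)$. Otherwise $u\res{\widehat\Gamma}$ has no non-zero invariant vector
and is not torsion, so $u$ is not torsion either. Hence $\widehat\Gamma$ is
normal and $\Rep(\widehat\Gamma\backslash G)=\Rep(F)=\Rep(G)^t$. This category is
normal by Lemma \ref{normal}.

b) Let $(\S_i)$ be an increasing sequence of tensor subcategories. Let
$\Lambda_i$ be the subgroup formed by the elements of $\Gamma$ which occur in
restrictions of objects of $\S_i$. Since $\Gamma$ is finitely generated and
virtually abelian, the sequences $\Lambda_i$ and $\S_i\cap\Rep(F)$ are both
constant from some index $j$ on. Let $u\in\S_i$ be irreducible, with $i\geq j$.
There is $w\in\S_j$ whose restriction has a component in common with that of $u$.
Then $\overline wu$ contains an irreducible $t\in\S_i\cap\Rep(F)\subset\S_j$. So
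$u$ is contained in $wt$, and $u\in\S_j$.

c) By \eqref{kill} and Lemma \ref{normal}, $K\subset\widehat\Gamma$. Elements of
finite order of $\Gamma$ are torsion representations of $\widehat\Gamma$, and
\eqref{kill} applies again.
\end{proof}

\subsection{Failure of finiteness and of normality}

\begin{ex}\label{first}
Let $d=1$ and $F=\{\pm1\}$, and let $\Gamma$ be generated by the reflections
$a(j)=1-j$ and $b(j)=-1-j$. This is the infinite dihedral group $\Dih_\infty$. Its
elements are the maps
$$\gamma_k(j)=k+(-1)^kj,\qquad k\in\Zset,$$
so it acts simply transitively. The orbits are $O_k=\{\gamma_k,\gamma_{-k}\}$,
$k\geq0$. For $k>0$ the subgroup generated by $O_k$ contains the translation by
$2k$, so Proposition \ref{family} applies. Since $a$ and $b$ have order $2$, the
only connected subgroup of $G$ is the trivial one. Thus \emph{$\go$ is trivial and
$\go\backslash G=G$ is infinite}. Moreover, $G_1=\widehat{\Dih}_\infty$ is not
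connected, so the torsion degree of $G$ exceeds $1$.

This example can also be checked by hand. As an algebra,
$\Q_G=C(F)\otimes\Cset\Dih_\infty$, and it is generated by the entries of
$$u^{O_1}=\begin{pmatrix}\delta_1a&\delta_{-1}b\\ \delta_{-1}a&\delta_1b\end{pmatrix}.$$
This is the hyperoctahedral quantum group in dimension $2$, which is isomorphic
to $O_{-1}(2)$ \cite[Section 7]{BB}. Put $s=\delta_1-\delta_{-1}$ and
$\chi_k=\delta_1(\gamma_k+\gamma_{-k})$, so that $\chi_0=1+s$, while $\chi_k$ is
the character of $u^{O_k}$ for $k>0$. Then
$$s^2=1,\qquad s\chi_k=\chi_k,\qquad\chi_k\chi_l=\chi_{k+l}+\chi_{|k-l|}.$$
These are the fusion rules of $O(2)$. The only torsion irreducibles are $\iota$
and $s$, and they form a normal subcategory because $s$ is central in $\Q_G$.
\end{ex}

\begin{ex}\label{second}
Let $d=2$, let $F$ be the group of the eight signed permutation matrices, and let
$\Gamma\simeq\Dih_\infty\times\Zset$ be generated by
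$$a(j,l)=(1-j,l),\qquad b(j,l)=(-1-j,l),\qquad c(j,l)=(j,l+1).$$
It acts simply transitively on $\Zset^2$. Every non-zero $F$-orbit contains a
point with non-zero second coordinate, and the corresponding element of $\Gamma$
has infinite order. So Proposition \ref{family} applies. By its part c), every
connected subgroup is contained in the dual of
$\Gamma/\langle a,b\rangle\simeq\Zset$. This dual is a circle, hence is connected
and equal to $\go$. For the orbit $O=\{a,b,c,c^{-1}\}$,
$$u^O\res{\go}=\iota\oplus\iota\oplus c\oplus c^{-1}.$$
The irreducible $u^O$ has non-zero invariant vectors without being trivial on
$\go$. Thus \emph{$\go$ is not normal}.
\end{ex}

Together with Proposition \ref{family}, these examples prove the following.

\begin{thm}
There are compact quantum groups of Lie type, with commutative torsion subcategory
and satisfying \eqref{T}, for which $\go\backslash G$ is infinite, and others for
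which $\go$ is not normal. Hence the implication {\rm b)} $\Rightarrow$ {\rm a)}
of \cite[Theorem 5.25]{CDPR} is false, and so is \cite[Theorem 6.17]{CDPR}.
\end{thm}

\begin{rem}
The error is in the last paragraph of the proof of \cite[Theorem 5.25]{CDPR}. A
torsion $G$-bimodule $X$ over $\Q_{G_1\backslash G}$ is considered there. It is
asserted that the tensor category of bimodules generated by $X$ has in its
spectrum every irreducible generated by the spectrum of $X$. However, bimodules
are tensored over $\Q_{G_1\backslash G}$, which gives only a quotient of the
tensor product of the underlying representations.

In Example \ref{first}, let $X$ be induced from $a$, so that its spectrum is
$\{u^{O_1}\}$. Since $a^2=e$, the bimodules generated by $X$ have spectrum in
$\{\iota,s,u^{O_1}\}$, whereas $u^{O_1}$ generates all of $\Rep(G)$. The
hypothesis of Theorem \ref{lifting} fails here, as it must: $r_\B=\iota+a$ does
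not commute with $(\Ind r_\B)\res{G_1}=2\iota+a+b$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} T.~Banica, J.~Bichon, \emph{Quantum groups acting on 4 points},
J. Reine Angew. Math. \textbf{626} (2009); arXiv:math/0703118.

\bibitem{CDPR} L.~S.~Cirio, A.~D'Andrea, C.~Pinzari, S.~Rossi, \emph{Connected
components of compact matrix quantum groups and finiteness conditions},
J. Funct. Anal. \textbf{267} (2014); arXiv:1210.1421.

\bibitem{DKSS} K.~De~Commer, P.~Kasprzak, A.~Skalski, P.~M.~So{\l}tan,
\emph{Quantum actions on discrete quantum spaces and a generalization of
Clifford's theory of representations}, Israel J. Math. \textbf{226} (2018);
arXiv:1611.10341.

\bibitem{FMP} P.~Fima, K.~Mukherjee, I.~Patri, \emph{On compact bicrossed
products}, J. Noncommut. Geom. \textbf{11} (2017); arXiv:1504.00092.

\bibitem{HI} F.~Hiai, M.~Izumi, \emph{Amenability and strong amenability for
fusion algebras with applications to subfactor theory}, Internat. J. Math.
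\textbf{9} (1998).

\bibitem{Kac} G.~I.~Kac, \emph{Extensions of groups to ring groups},
Math. USSR-Sb. \textbf{5} (1968).

\bibitem{KKS} M.~Kalantar, P.~Kasprzak, A.~Skalski, \emph{Open quantum subgroups
of locally compact quantum groups}, Adv. Math. \textbf{303} (2016);
arXiv:1511.03952.

\bibitem{PP} M.~Pimsner, S.~Popa, \emph{Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{PR} C.~Pinzari, J.~E.~Roberts, \emph{A theory of induction and
classification of tensor $C^*$-categories}, J. Noncommut. Geom. \textbf{6} (2012).

\bibitem{Robinson} D.~J.~S.~Robinson, \emph{A course in the theory of groups},
2nd ed., Springer, 1996.

\bibitem{Wang} S.~Wang, \emph{Simple compact quantum groups I},
J. Funct. Anal. \textbf{256} (2009); arXiv:0810.5734.

\bibitem{Wang2} S.~Wang, \emph{Equivalent notions of normal quantum subgroups,
compact quantum groups with properties F and FD, and other applications},
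J. Algebra \textbf{397} (2014); arXiv:1303.1878.

\bibitem{Wcmp} S.~L.~Woronowicz, \emph{Compact matrix pseudogroups},
Comm. Math. Phys. \textbf{111} (1987).

\bibitem{Wcqg} S.~L.~Woronowicz, \emph{Compact quantum groups}, in: Sym\'etries
quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
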